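# Resonance Overlap and its Regular Exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present two theorems on the first of the ten Chirikov "commandments" collected in [1], the resonance-overlap criterion. They concern a particle in equally spaced waves of a common amplitude $a$, a system which becomes the standard map when all phases vanish. First, no amount of overlap forces the destruction of KAM tori. For every $\gamma>0$ and all large $a$, suitable phases let tori fill almost all of a momentum window containing $a^{1-\gamma}$ strongly overlapped resonances. Second, the exponent is optimal: no choice of phases can do this for a window of length $Ca$.

## Overlap without Chaos

In 1959 Chirikov proposed that Hamiltonian motion becomes chaotic when the widths of neighbouring resonances exceed their spacing [2]. The survey [1] opens its list of his results with this rule, written as $K\sim S^2>1$, where $S$ is the ratio of width to spacing. Its basic test case [3] is

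$$H=\frac{p^2}{2}+a\sum_{m=N_-}^{N_+}\cos(x-mt+\varphi_m). \tag{1}$$

The resonances sit at the integers $p=m$ and have full width $4\sqrt a$. Thus $S=4\sqrt a$, whatever the phases. With all integers $m$ present and $\varphi_m=0$, the system is the standard map with $K=4\pi^2a$.

For these particular phases the rule is well confirmed. There are no rotational invariant curves for $K>4/3$ [4], and computer-assisted proofs lower this bound to $63/64$ and then to $0.9718$ [5]. Positive metric entropy at large $K$ was established recently [6]. Converse KAM methods also cover two waves [7]. For random phases, strong overlap leads to quasilinear diffusion [8,9], and Bénisti and Escande showed that a particle is then governed by the waves within about $a^{2/3}$ of its velocity [8].

Exceptions to the rule are known. Invariant curves survive in special maps, integrable or piecewise linear [10], and they can be restored by adding a control term [11]. These examples use a specially shaped force. To our knowledge, it has remained open whether sufficiently strong overlap destroys the tori inside the band of (1) itself, where only the phases are free. We show that it need not, and we determine the exponent of the longest possible regular window.

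## II Amendments to the First Commandment

An *invariant torus* will mean a flow-invariant graph $p=u(x,t)$, with $u$ Lipschitz and $2\pi$-periodic in both variables. Its *mean momentum* $\frac1{2\pi}\int u\,dx$ is independent of $t$. Areas are measured in the $(x,p)$ cylinder at a fixed time.

*I.* The first result shows that the overlap criterion is not a sufficient condition, with any constant in place of $1$.

**Theorem I.** *Let $0<\gamma<1$ and $n\ge1$. There is $R=R(n)$ such that, for all sufficiently large $a$, the phases $\varphi_m$ with $|m|\le M=\lceil a^R\rceil$ can be chosen with the following property. For every band $[N_-,N_+]\supset[-M,M]$ and every choice of the other phases, there is a time $t_0$ such that, on the strip $|p|\le a^{1-\gamma}$:*

*(a) the map from time $t_0$ to time $t_0+2\pi$ is within $a^{-n}$, in the $C^n$ norm, of an integrable twist $(x,p)\mapsto(x+\omega(p),p)$ with $|\omega'-2\pi|\le1$;*

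*(b) invariant tori cover the strip except for an area at most $a^{-n}$, and every orbit starting in the strip satisfies $|p(t_0+2\pi j)-p(t_0)|\le a^{-n}$ for all $j\in\mathbb Z$.*

Each point of this strip lies inside about $4\sqrt a$ nominal resonances. For $\gamma<1/3$ the strip is also much wider than the range $a^{2/3}$ of [8].

The substitution $x\mapsto x-vt$, with integer $v$, shifts the indices of the waves. Hence, if the chosen block of phases is repeated periodically in $m$, there is a torus near the centre of every complete block. Transport is then blocked throughout an arbitrarily wide band.

*II.* The second result is a form of the criterion that holds for all phases.

**Theorem II.** *There are absolute constants $C,c>0$ with the following property. Let $a\ge1$, and let the band and the phases be arbitrary. Suppose that two invariant tori have mean momenta $c_1,c_2\in[N_-,N_+]$ with $c_2-c_1\ge Ca$. Then the points between them that lie on no invariant torus have area at least $c\sqrt a$.*

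To combine the theorems, let $\ell(a)$ be the supremum of $c_2-c_1$ over all bands, all phases, and all pairs of tori with mean momenta in the band that enclose an uncovered area less than $1$. Then

$$\lim_{a\to\infty}\frac{\ln \ell(a)}{\ln a}=1 .$$

The longest regular window therefore contains $K^{1+o(1)}=S^{2+o(1)}$ resonances.

$$*\quad*\quad*\quad*\quad*\quad*\quad*\quad*\quad*\quad*$$

We turn to the proofs. Write the potential in (1) as

$$U=\operatorname{Re}\big(f(t)e^{ix}\big),\qquad f(t)=a\sum_m e^{i\varphi_m-imt}.$$

Fix a smooth cutoff $0\le\kappa\le1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$.

***The mechanism.*** This paragraph only motivates the construction. If $\varphi_m=\Psi(m)$ with $\Psi$ smooth, the wave of velocity $\sigma$ acts near the time $\Psi'(\sigma)$. Such chirps are classical in the theory of flat polynomials [12]. A strong fast wave shifts the velocity of a particle without changing its action, through the ponderomotive effect [13]. We let the slow waves act only while the particles are shifted out of resonance with them.

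A single chirp cannot achieve this, because its velocity must cross that of the particle at some time. We avoid the crossing by changing the relative phase of the even and odd waves. This transfers the chirp smoothly from time $t$ to time $t+\pi$ and leaves every amplitude equal to $a$.

***A sweep of velocities.*** Put $\lambda=a^\delta$, where $\delta=\min(\gamma/13,1/50)$, and define

$$W=a\lambda^{-12},\qquad V=a\lambda^{-8},\qquad \varepsilon=\lambda^{-1/2},$$

$$\tau=\frac{\lambda^{25}}a,\qquad L=\tau\ln^2a,\qquad T=\frac{\lambda^{40}}a,\qquad \Omega=\frac{a^2}{V^2L}=\frac{a\lambda^{-9}}{\ln^2a}.$$

Thus $a^{1-\gamma}\ll W\ll\Omega\ll V$ and $\tau\ll L\ll T\le a^{-1/5}$. The quantity $\Omega$ will be the size of the velocity shift.

We write $X\lesssim Y$ for $|X|\le CY$, $X\asymp Y$ for two-sided bounds, and $X\prec Y$ for $|X|\le C(\ln a)^CY$. The constants may depend on $\gamma$, $n$, $R$ and the order of a derivative. They do not depend on $a$, the band or the free phases.

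Define an increasing bijection of $\mathbb R$ by

$$\begin{aligned}\sigma(s)={}&W\tanh\frac s\tau+W\big(1-e^{-s/T}\big)+Ve^{(s-\pi)/T}+Ve^{(s-\pi)/L}\\&+\frac\lambda\tau\Big(\arctan\frac s\tau+\arctan\frac{s-\pi}\tau\Big).\end{aligned}\tag{2}$$

Put $d(s)=\tau+\min(|s|,|s-\pi|)$ and $J=[-T\ln^2a,\ \pi+L\ln^2a]$.

**Lemma 1.** *For large $a$ the following estimates hold on $J$.*

*(i) $\sigma'\ge\lambda d^{-2}$, $\ \sigma^{(k+1)}\prec\sigma'd^{-k}$, and $\sigma'd\prec W+|\sigma|$.*

*(ii) $\sigma\le-W/2$ for $s\le-L$, and $\sigma\ge W/2$ for $s\ge L$. In both ranges $a\sqrt{\sigma'}\prec\varepsilon\sigma^2$.*

*(iii) For $|s|\le4L$,*
$$|\sigma(s)|\le2W,\qquad a\sqrt{\sigma'(s)}\prec\varepsilon\Omega^2,\qquad \sigma(\pi+s)\asymp V,\qquad \sigma'(\pi+s)\asymp V/L .$$

*Proof.* The last term of (2) is $O(\lambda/\tau)=o(W)$. Its derivative lies between $\lambda d^{-2}$ and $4\lambda d^{-2}$, and each further derivative costs $O(1/d)$.

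Let $q_1,\dots,q_4>0$ be the derivatives of the other four terms. They have time scales $l_j=\tau,T,T,L$ and centres $0,0,\pi,\pi$, and $q_j^{(k)}\lesssim q_jl_j^{-k}$. If $s\in J$ is within $l_j\ln^2a$ of the centre, then $d\prec l_j$. Otherwise $q_j$ is smaller than every power of $1/a$.

For $s\ge0$ the first four terms of (2) are nonnegative. For $s\le0$ the first two are nonpositive, and the next two are smaller than every power of $1/a$. Hence $q_jl_j\lesssim W+|\sigma|$. These facts prove (i) and the sign statements in (ii).

For $|s|\ge L$, we bound the contributions to $a^2\sigma'/\sigma^4$ separately.

- The term $q_1$ is smaller than every power of $1/a$.
- The terms $q_2,q_3$ contribute $O(a^2/TW^3)=O(\lambda^{-4})$.
- The term $q_4$ is smaller than every power of $1/a$ for $s\le\pi-T$. For larger $s$ we have $\sigma\gtrsim V$, and it contributes $O(a^2/LV^3)=O(\lambda^{-1})$.
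- The last term contributes $O(a^2\lambda/\tau^2W^4)=O(\lambda^{-1})$.

This proves (ii). For $|s|\le4L$ we have $\sigma'(s)\lesssim W/\tau$, and $a^2W/(\tau\Omega^4)=\lambda^{-1}\ln^8a$. The other statements in (iii) follow directly from (2). ∎

***The phases and their field.*** Let $\Theta'=\sigma$, and define $\Psi$ by $\Psi(\sigma(s))=s\sigma(s)-\Theta(s)$. Choose a smooth real function $\vartheta$ with $\vartheta^{(k)}\lesssim d^{-k}$ and

$$\vartheta=0\ \text{ on }(-\infty,L]\cup[2,\pi-4L],\qquad \vartheta=1\ \text{ on }[2L,1]\cup[\pi-3L,\infty).$$

For $|m|\le M$ we set

$$\varphi_m=\begin{cases}\Psi(m),&m\text{ even},\\ \Psi(m)+\pi\,\vartheta(\sigma^{-1}(m)),&m\text{ odd}.\end{cases}\tag{3}$$

The exponent $R\ge2$ will be fixed later. Write $[s_-,s_+]=\sigma^{-1}[-M,M]$, so that $|s_-|\lesssim T\ln a$ and $s_+-\pi\lesssim L\ln a$.

We first study $f^\circ=a\sum\kappa(m/M)e^{i\varphi_m-imt}$. Put

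$$\rho_\pm(s)=\kappa\Big(\frac{\sigma(s)}M\Big)\frac{1\pm e^{i\pi\vartheta(s)}}2 .$$

Lemma 1 gives $\rho_\pm^{(k)}\prec d^{-k}$. By (3), at $s=\sigma^{-1}(m)$,

$$\kappa(m/M)e^{i\varphi_m}=e^{i\Psi(m)}\big(\rho_+(s)+(-1)^m\rho_-(s)\big).$$

Poisson summation therefore gives

$$f^\circ(t)=\sum_{j\in\mathbb Z}\big[f_+(t+2\pi j)+f_-(t+\pi+2\pi j)\big],\tag{4}$$

where

$$f_\pm(t)=ae^{-i\Theta(t)}\int\rho_\pm(s)\sigma'(s)e^{i\phi(t,s)}\,ds,\qquad \phi(t,s)=\int_t^s(u-t)\sigma'(u)\,du .$$

**Lemma 2.** *For every $k$ one can write*
$$f_\pm=F_\pm e^{-i\Theta}+O\big(a^{-k}(1+t^2)^{-1}\big),$$
*where $F_\pm$ is smooth, vanishes outside $\operatorname{supp}\rho_\pm$, and satisfies*
$$F_\pm^{(j)}\prec a\sqrt{\sigma'}\,d^{-j},\qquad |F_\pm|^2=2\pi a^2\sigma'\big(|\rho_\pm|^2+o(1)\big).$$

*Proof.* Split the integral using $\kappa((s-t)/r)$, where $r=\lambda^{-1/4}d(t)$.

In the outer part, $|s-t|\ge\frac13\lambda^{-1/4}d(s)$, because $d$ is $1$-Lipschitz. Integrate by parts using $\phi_s=(s-t)\sigma'(s)$. Each integration gains a factor $\prec\lambda^{1/2}/(\sigma'd^2)\le\varepsilon$, and a further factor $O(1/|t|)$ if $|t|\ge10$. Since $\int_{s_-}^{s_+}\sigma'=2M$, finitely many integrations give the required error bound.

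The inner part vanishes unless $t$ is within $r$ of $[s_-,s_+]$. In that case $[t-r,t+r]\subset J$, and $\sigma'(s)\asymp\sigma'(t)$ on this interval. Substitute

$$y=(s-t)q,\qquad q^2=2\int_0^1u\,\sigma'(t+u(s-t))\,du .$$

Then $\phi=y^2/2$ and $\sigma'ds=q\,dy$. The integral becomes $\int Ge^{iy^2/2}dy$, with $G=\kappa((s-t)/r)\rho_\pm q$. Since $\partial_y=(q/\sigma')\partial_s$, we have $\partial_y^jG\prec\sqrt{\sigma'}\lambda^{-j/4}$.

Use the standard expansion [14, §7.7]

$$\int Ge^{iy^2/2}dy=\sqrt{2\pi i}\sum_{j<N}\frac{(i/2)^j}{j!}\partial_y^{2j}G(0)+O\big(\|\partial_y^{2N}G\|_{H^1}\big).$$

Both $\sigma'(t)$ and the length of the support are bounded by fixed powers of $a$. The remainder is therefore $O(a^{-k-1})$ for large $N$.

Define $F_\pm$ as $a$ times the finite sum. Its $j$th term is a constant multiple of $a\,((q/\sigma')\partial_s)^{2j}(\rho_\pm q)|_{s=t}$, which vanishes outside $\operatorname{supp}\rho_\pm$. The $l$th derivative of this term in $t$ is $\prec a\sqrt{\sigma'}\lambda^{-j}d^{-l}$. The leading term is $a\sqrt{2\pi i\sigma'}\,\rho_\pm$. ∎

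Call a term *negligible* if, for any prescribed $k$, it can be made $O(a^{-k})$ together with its $(x,p)$ derivatives up to order $k$, by taking enough terms in our finite expansions.

The supports satisfy

$$\operatorname{supp}\rho_+\subset[s_-,2L]\cup[1,\pi-3L],\qquad \operatorname{supp}\rho_-\subset[L,2]\cup[\pi-4L,s_+].$$

Hence, for $-1\le t\le2\pi-\frac12$, formula (4) reduces up to a negligible term to two waves:

$$f^\circ=A(t)e^{-i\alpha(t)}+B(t)e^{-i\beta(t)}.\tag{5}$$

They are given in the table below. In each row the phase is $\Theta(s)$, so the velocity is $\sigma(s)$.

| Wave | Interval of $t$ | Value of $s$ | Amplitude |
|---|---|---|---|
| $A$ | $[s_-,\,2L]$ | $t$ | $F_+(s)$ |
| $B$ | $[-4L,\ s_+-\pi]$ | $t+\pi$ | $F_-(s)$ |
| $B$ | $[1,\ \pi-3L]$ | $t$ | $F_+(s)$ |
| $B$ | $[\pi+L,\ \pi+2]$ | $t-\pi$ | $F_-(s)$ |

Let $I_A$ be the first interval and $I_B$ the union of the other three, which are disjoint. Each wave vanishes outside its own set of times. The two sets meet only in $[-4L,2L]$. Neither meets $[-1,-\frac12]$ or its translate by $2\pi$. On $I_B$ we always have $s\ge L$.

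***Averaging to every order.*** We use the classical Lie-series method [15], with weights that depend on time. Put $\tau_*=\lambda^{-2}\tau$ and $\theta=(\theta_1,\theta_2)=(x-\alpha,x-\beta)$. Let $\Gamma(t)$ satisfy $W\lesssim\Gamma\lesssim M$, so that $\Gamma\tau_*\ge1/\varepsilon$.

For a positive weight $w(t)$ bounded by a power of $a$, let $\mathcal S(w)$ consist of the sums $G=\sum_\ell G_\ell(p,t)e^{i\ell\cdot\theta}$, of degree bounded independently of $a$, such that

$$\partial_p^j\partial_t^kG_\ell\prec w\,\Gamma^{-j}\tau_*^{-k}\qquad\text{for }|p|\le\Gamma(t).$$

We also require $G_\ell$ to vanish outside $I_A$ if $\ell_1\ne0$, and outside $I_B$ if $\ell_2\neq0$. Products and derivatives preserve this requirement. The bounds are pointwise, so $w$ and $\Gamma$ are never differentiated.

**Lemma 3.** *Consider $h(p,t)+G$, where $G\in\mathcal S(\mu\Gamma^2)$ is real and $\mu(t)\prec\varepsilon$. For each fixed $\ell\ne0$ in the group generated by the harmonics of $G$, suppose that the reciprocal of*
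$$D_\ell=\ell_1(h_p-\alpha')+\ell_2(h_p-\beta')$$
*obeys the coefficient bounds of $\mathcal S(1/\Gamma)$, at those times of $\operatorname{supp}G$ when the harmonic $\ell$ is allowed. Then there is a time-dependent canonical transformation on $|p|\le\Gamma/2$ with the following properties.*

1. *It is the identity at times outside the support of $G$. It displaces $(x,p/\Gamma)$ by $\prec\mu$, together with all derivatives in these variables.*
2. *Up to negligible terms, it preserves each class $\mathcal S(w)$ and takes the Hamiltonian to $h+Z(p,t)$, with $Z\in\mathcal S(\mu\Gamma^2)$.*
3. *If $h=p^2/2$ and $G=\operatorname{Re}(Be^{i\theta_2})$, then*
$$Z-\frac{|B|^2}{4(\beta'-p)^2}\in\mathcal S(\varepsilon\mu^2\Gamma^2).\tag{6}$$

*Proof.* Suppose that the Hamiltonian has been brought to $h+Z+G$, where $Z\in\mathcal S(\mu\Gamma^2)$ is independent of $\theta$, and $G\in\mathcal S(\mu^j\Gamma^2)$ has no term with $\ell=0$. Initially $j=1$. Define

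$$\chi_\ell=\sum_{k<N}\big(iD_\ell^{-1}\partial_t\big)^k\frac{G_\ell}{iD_\ell},\qquad \chi=\sum_{\ell\neq0}\chi_\ell e^{i\ell\cdot\theta}\in\mathcal S(\mu^j\Gamma).$$

Each term of the first sum gains a factor $\varepsilon$ over the preceding one. The sum telescopes in the homological equation, and $\chi_t+h_p\chi_x-G\in\mathcal S(\varepsilon^N\mu^j\Gamma^2)$.

Let $\Phi^u$ be the Hamiltonian flow of $\chi$ at frozen $t$. In the variables $(x,p/\Gamma)$, its vector field and all its derivatives are $\prec\mu^j$. The same bounds hold for $\Phi^u-\mathrm{id}$, $0\le u\le1$. After the transformation $\Phi^1$, the Hamiltonian is

$$h+(Z+G)\circ\Phi^1-\int_0^1(\chi_t+h_p\chi_x)\circ\Phi^u\,du .$$

The bracket $\{E,\chi\}=E_x\chi_p-E_p\chi_x$ maps $\mathcal S(w)$ to $\mathcal S(w\mu^j)$. Taylor's formula in $u$ therefore expresses $E\circ\Phi^u$ as an element of $\mathcal S(w)$ plus a negligible remainder. In particular the new Hamiltonian is

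$$h+Z+\{Z,\chi\}+\tfrac12\{G,\chi\}+\text{finitely many higher brackets}+\text{a negligible term}.$$

All the brackets lie in $\mathcal S(\mu^{j+1}\Gamma^2)$. Add their $\ell=0$ part to $Z$ and repeat. After finitely many steps $G$ is negligible, and the total loss of domain is $o(\Gamma)$. This proves 1 and 2.

In case 3, the first generator is $\operatorname{Re}\big(Be^{i\theta_2}/i(p-\beta')\big)$ up to $\mathcal S(\varepsilon\mu\Gamma)$. With this leading term, the mean of $\frac12\{G,\chi\}$ is $|B|^2/4(\beta'-p)^2$. The correction to the generator contributes $\mathcal S(\varepsilon\mu^2\Gamma^2)$. All later contributions to $Z$ lie in $\mathcal S(\mu^3\Gamma^2)$. ∎

***Removal of the two waves.*** We apply Lemma 3 twice to the Hamiltonian with field (5).

First remove the wave $B$. On $I_B$ take $h=p^2/2$ and

$$\Gamma=\beta'/2,\qquad \mu\Gamma^2=|B|+\lambda^{-2}a\sqrt{\sigma'(s)} .$$

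For $k\ge1$, Lemma 2 gives $B^{(k)}\prec a\sqrt{\sigma'}\tau^{-k}\le\mu\Gamma^2\tau_*^{-k}$. Lemma 1(ii) gives $\mu\prec\varepsilon$. The divisor bounds follow from $|p-\beta'|\ge\Gamma$ and Lemma 1(i). We obtain a normal form $p^2/2+Z_B$.

Put $\nu(t)=|B(t)|^2/V^3$. On $[-4L,2L]$ we have $\Gamma\asymp V$, $\nu\lesssim\Omega$, and

$$\mu^2\Gamma\lesssim\nu+\lambda^{-4}\Omega,\qquad \lambda^{-4}\Omega=o(W).$$

Thus (6) gives, on this interval,

$$\partial_pZ_B\ge c\nu-o(W),\qquad \partial_p^{j+1}\partial_t^kZ_B\prec(\nu+W)V^{-j}\tau_*^{-k}.\tag{7}$$

On $[-3L,2L]$ we have $|\rho_-(t+\pi)|=1$. Lemmas 1(iii) and 2 then give

$$\nu\asymp\frac{a^2}{V^2L}=\Omega\gg W.\tag{8}$$

Next remove the wave $A$. The first transformation has turned it, up to a negligible term, into an element of $\mathcal S\big(a\sqrt{\sigma'(t)}\big)$. On $I_A$ take

$$h=\frac{p^2}2+Z_B,\qquad \Gamma=c_0\big(W+|\alpha'|+\nu\big),\qquad \mu=\frac{a\sqrt{\sigma'(t)}}{\Gamma^2},$$

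where $c_0>0$ is a small constant. On $[-4L,2L]$ this $\Gamma$ is $o(V)$, so the domain and the class estimates from the first step remain valid.

The essential divisor is $D_{(1,0)}=p+\partial_pZ_B-\alpha'$. We claim that $D_{(1,0)}\ge\Gamma$ for $|p|\le\Gamma$.

- For $t\le-L$, we have $-\alpha'\ge W/2$. The claim follows from (7), or from $Z_B=0$ when $t<-4L$.
- For $-L\le t\le2L$, we have $|\alpha'|\le2W$. The claim follows from (7) and (8).

By (7) and Lemma 1(i), $\partial_p^j\partial_t^kD_{(1,0)}\prec\Gamma^{1-j}\tau_*^{-k}$ whenever $j+k\ge1$. This proves the required bounds for all $\ell$ with $\ell_2=0$.

Harmonics with $\ell_2\ne0$ occur only on $[-4L,2L]$. There $D_\ell=-\ell_2\beta'+o(V)$, with derivatives $\prec V^{1-j}\tau_*^{-k}$, which is more than enough.

Finally, $\mu\prec\varepsilon$. For $t\le-L$ this is Lemma 1(ii), and for the remaining times it follows from Lemma 1(iii) and (8). So Lemma 3 applies.

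Denote the composite transformation by $\Phi$ and the new variables by $(\xi,I)$. On $|I|\le c_0W/2$ the Hamiltonian is now

$$\frac{I^2}2+Z(I,t)+\text{a negligible term},\qquad \partial_I^jZ\prec\varepsilon W^{2-j}\quad(j\ge2).\tag{9}$$

In both steps $\sigma'\prec\Gamma/\tau$, so $\mu\Gamma\prec a/\sqrt{\Gamma\tau}\le a$. Consequently $\Phi$ displaces the angle by $\prec\varepsilon$ and the momentum by $\prec a$, together with all derivatives in $(\xi,I)$. It is the identity on $[-1,-\frac12]$ and on the translate of this interval by $2\pi$.

***Distant waves and KAM tori.*** We now complete the proof of Theorem I. The field $f-f^\circ$ contains only frequencies $|m|>M/2$, with coefficients of modulus at most $a$. Its primitive $g$ of zero mean therefore satisfies $\|g\|_{L^2}\lesssim aM^{-1/2}$, for any band and any free phases.

Put $Y=\operatorname{Re}(ge^{ix})$ and $P=p+Y_x$. This canonical change of variables turns (1) into

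$$\frac{P^2}2+\operatorname{Re}(f^\circ e^{ix})-PY_x+\frac{Y_x^2}2 .$$

Apply $\Phi$. The last two terms then have $C^{n+1}$ norm $\prec a|g|+|g|^2$ in $(\xi,I)$. With $R=2n+5$, the integral of this norm over a period is $\prec a^{-n-1/2}$.

Choose $t_0\in[-1,-\frac12]$ with $|g(t_0)|\lesssim aM^{-1/2}$. At times $t_0$ and $t_0+2\pi$ the transformation $\Phi$ is the identity, and $P-p=O(a^{-n-1})$ with all derivatives. By (9) and Gronwall's inequality, the period map on $|p|\le c_0W/4$ is within $a^{-n}$ in $C^n$ of the twist with

$$\omega(p)=2\pi p+\int_{t_0}^{t_0+2\pi}Z_I(p,t)\,dt .$$

Since $\omega'-2\pi\prec\varepsilon$, this proves (a).

For (b) we use the following case of the differentiable KAM theorem [16].

> There are absolute constants $n_0,\eta_0,C$ with this property. Let $\omega$ be real analytic in the complex disc $|p|<3$, with $|\omega'-2\pi|\le1$ there. Let a smooth exact symplectic map on $\mathbb T\times[-2,2]$ be within $\eta<\eta_0$ of $(x+\omega(p),p)$ in $C^{n_0}$. Then it has invariant $C^1$ graphs which cover $\mathbb T\times[-1,1]$ except for an area $C\sqrt\eta$. Each is within $C\sqrt\eta$ of a horizontal circle in $C^1$.

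Carry out the construction with $n'=\max(n_0,2n+4)$ in place of $n$. Around each integer $|p|\le a^{1-\gamma}+2$, replace $\omega$ by its Taylor polynomial of degree $2n'$. By (9) and $W\ge a^{3/4}$, the error in $C^{n'}$ is at most $a^{-n'}$, and the polynomial satisfies the KAM hypothesis.

The total area left uncovered is $O(a^{1-n'/2})=O(a^{-n-1})$. Every point of the strip lies between two invariant curves contained in a horizontal band of height $O(a^{-n'/2})$. This gives the bound on the momentum.

Each invariant curve sweeps out a torus in our sense. Indeed, in $(\xi,I)$ the flow is $C^1$-close to a bounded shear, so the curve remains a graph of slope $o(1)$. Along it $dx/d\xi=1+o(1)$, so it is also a graph over $x$. Theorem I follows. ∎

***Conjugate points for arbitrary phases.*** The proof of Theorem II localizes in momentum the integration argument of Hopf. That argument was applied to Newton equations by Bialy and Polterovich and made quantitative in related settings by Bialy [17].

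Let $b>0$ be a small absolute constant, and put $\Lambda=a/b$ and $Q=a/b^2$. Below, $C$ denotes absolute constants independent of $b$. Suppose that $c_2-c_1\ge21Q$. After an integer Galilean shift, we may assume that $c_1\le-10Q$ and $c_2\ge10Q$. The band then contains $[-Q,Q]$.

Let $f_1$ be the part of $f$ with $|m|\le Q$, and put $U_1=\operatorname{Re}(f_1e^{ix})$. Now let $g$ be the zero-mean primitive of $f-f_1$, and again put $Y=\operatorname{Re}(ge^{ix})$ and $P=p+Y_x$. Write $\langle\cdot\rangle$ for the average over $x$ and $t$. The Parseval and Hausdorff–Young inequalities give

$$|f_1|\le3aQ,\qquad\langle|f_1|^2\rangle\le3a^2Q,\qquad\langle|g|^2\rangle\le\frac{Ca^2}Q,\qquad\langle|g|^4\rangle\le\frac{Ca^4}Q.\tag{10}$$

The equations of motion are

$$\dot x=P-Y_x,\qquad \dot P=-\partial_xU_1+(P-Y_x)Y_{xx}.$$

They preserve $dx\,dP\,dt$. For $|P|\le Q$, (10) gives $\langle\dot P^2\rangle\le Ca^2Q$.

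*Step 1: the strip $|P|\le Q/2$ lies between the two tori.* Over a time interval of length $1/Q$, (10) gives

$$\int|f_1|\le3b^2Q,\qquad \int|g|\le Cb^2,\qquad \int|g|^2\le Cb^4Q .$$

By Gronwall's inequality, an orbit starting with $|P|\le10Q$ changes $P$ by $O(b^2Q)$ in this time. It therefore advances in $x$ by $P/Q+O(b^2)$.

Orbits on one invariant graph keep their cyclic order, so their advances differ by less than $2\pi$. For small $b$, such a graph cannot contain points with $P=Q/2$ and $P=10Q$ at the same time. On the upper torus the mean of $P$ is $c_2\ge10Q$, so that torus lies in $P>Q/2$. In the same way, the lower torus lies in $P<-Q/2$.

*Step 2: an inequality on the tori.* Let $\mathcal M$ be the closure of the union of all invariant tori in $(x,P,t)$ space, and let $\mathcal N$ be its complement. Both sets are invariant.

An invariant graph defines a solution of the Hamilton–Jacobi equation, so its orbits minimize the action. Since $U_{xx}=-U$, their second variation satisfies

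$$\int(\dot\zeta^2+U\zeta^2)\,dt\ge0$$

for every smooth compactly supported $\zeta$. This inequality passes to the closure $\mathcal M$.

Let $\Xi(x,P,t)$ be smooth, periodic in $x,t$, and compactly supported in $P$. Take $\zeta=\kappa(u/u_0)\,\Xi$ along each orbit, where $u$ is the elapsed time. Integrate over initial points in $\mathcal M$, use invariance, divide by $u_0$, and let $u_0\to\infty$. We obtain

$$\int_{\mathcal M}(\dot\Xi^2+U\Xi^2)\ge0.\tag{11}$$

Here the dot is the derivative along the flow, and the measure is $dx\,dP\,dt/4\pi^2$.

*Step 3: a test function.* Choose $\Xi=k(P)(1+\psi)$, where $k(P)=\kappa(2P/Q)$ and

$$\psi=-\frac a{12\Lambda^2}\sum_m\kappa\Big(\frac{m-P}\Lambda\Big)\cos(x-mt+\varphi_m).$$

On the support of $k$, all these waves belong to the band. At most $3\Lambda$ terms are nonzero, and at least $\Lambda/2$ have cutoff equal to $1$. Hence $|\psi|,|\psi_x|\le1$ and $|\psi_P|\le Ca/\Lambda^2=C/Q$.

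The averages of $U$ and $U\psi^2$ vanish, because these functions contain only odd harmonics in $x$. Orthogonality in $m$ now gives, for any phases,

$$\langle U\Xi^2\rangle=2k^2\langle U\psi\rangle\le-\frac{k^2a^2}{24\Lambda},\qquad \big\langle(\psi_t+P\psi_x)^2\big\rangle\le\frac{a^2}{96\Lambda}.$$

We have $\dot\Xi=k(\psi_t+P\psi_x)-kY_x\psi_x+\dot P\,\Xi_P$. By (10), the last two terms have mean square at most $Ca^2/Q$. Therefore, for $|P|\le Q/2$,

$$\langle\dot\Xi^2+U\Xi^2\rangle\le-\frac{k^2a^2}{48\Lambda}+\frac{Ca^2}Q .$$

The integral over $P$ is at most $-a^2/(96b)+Ca^2$. Fix $b$ so small that this is at most $-a^2$. Subtracting (11), we find

$$\int_{\mathcal N}(\dot\Xi^2+U\Xi^2)\le-a^2.\tag{12}$$

*Step 4: the area.* We have $U=U_1+\dot Y-(P-Y_x)Y_x$. The integral over $\mathcal N$ of $\frac d{dt}(Y\Xi^2)$ vanishes by invariance. The left side of (12) thus equals

$$\int_{\mathcal N}\Big[(\dot\Xi-Y\Xi)^2+\big(U_1-Y^2-(P-Y_x)Y_x\big)\Xi^2\Big].$$

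This integrand vanishes for $|P|>Q/2$. Elsewhere it is at least $-4(|f_1|+Q|g|+|g|^2)$.

Let $\mathcal A$ be the area of the section of $\mathcal N$ between the two tori. It is independent of time. Step 1, (10) and (12) give

$$a^2\le C\mathcal A\,\big\langle|f_1|+Q|g|+|g|^2\big\rangle\le C\mathcal A\,a\sqrt Q .$$

Hence $\mathcal A\ge c\sqrt a$, which proves Theorem II. ∎

## Remarks on the Scope

The phases (3) are highly organized, so Theorem I does not conflict with the results for vanishing or random phases. It shows that those results depend on the phases, and that resonance widths and spacings alone cannot certify the destruction of tori. The construction needs a band of polynomial width and a very large amplitude; we have not optimized either requirement.

Two questions remain open. We do not know whether a regular window can have length $ca$ rather than $a^{1-\gamma}$. Nor do we know whether the area $c\sqrt a$ in Theorem II can be raised to a fixed fraction of the region between the tori.

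## References

[1] J. Bellissard, O. Bohigas, G. Casati and D. L. Shepelyansky (eds.), *Classical Chaos and its Quantum Manifestations*, Physica D **131** (1999); arXiv:cond-mat/9903412.

[2] B. V. Chirikov, At. Energ. **6**, 630 (1959).

[3] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[4] J. N. Mather, Ergodic Theory Dynam. Systems **4**, 301 (1984).

[5] R. S. MacKay and I. C. Percival, Commun. Math. Phys. **98**, 469 (1985); I. Jungreis, Ergodic Theory Dynam. Systems **11**, 79 (1991).

[6] OpenAI, *Positive Metric Entropy for the Standard Map at Large Parameters*, preprint, github.com/openai/math (2026); S. Slijepčević, arXiv:2611.09361.

[7] R. S. MacKay, Physica D **36**, 64 (1989); N. Duignan and J. D. Meiss, arXiv:2010.12116.

[8] D. Bénisti and D. F. Escande, Phys. Plasmas **4**, 1576 (1997); J. Stat. Phys. **92**, 909 (1998).

[9] D. F. Escande and Y. Elskens, Acta Phys. Pol. B **33**, 1073 (2002); Y. Elskens and E. Pardoux, arXiv:0811.0801.

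[10] Yu. B. Suris, Funct. Anal. Appl. **23**, 74 (1989); S. Bullett, Commun. Math. Phys. **107**, 241 (1986).

[11] C. Chandre, G. Ciraolo, F. Doveil, R. Lima, A. Macor and M. Vittot, Phys. Rev. Lett. **94**, 074101 (2005).

[12] J. E. Littlewood, J. London Math. Soc. **41**, 367 (1966); J.-P. Kahane, Bull. London Math. Soc. **12**, 321 (1980).

[13] A. V. Gaponov and M. A. Miller, Sov. Phys. JETP **7**, 168 (1958).

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

[15] V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006).

[16] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982); for mappings, Z. Shang, J. Dynam. Differential Equations **12**, 357 (2000).

[17] E. Hopf, Proc. Natl. Acad. Sci. USA **34**, 47 (1948); M. Bialy and L. Polterovich, Math. Res. Lett. **2**, 695 (1995); M. Bialy, arXiv:1405.0098 and arXiv:1505.07971.
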